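\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\def\bx{\mathbf{x}}
\def\bv{\mathbf{v}}
\def\bc{\mathbf{c}}
\def\bw{\mathbf{w}}
\def\bV{\mathbf{V}}
\def\bs{\boldsymbol{\sigma}}
\def\re{\operatorname{Re}}

\begin{document}
\title{Jeans instability of a granular gas at all wavelengths:\\
exact amplitude and nonlinear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The instability of a freely cooling self-gravitating granular gas is determined
from the Boltzmann and Poisson equations. The complete collision operator of
inelastic hard spheres is retained, and the background is the exact homogeneous
cooling state. It is proved that no Jeans threshold exists: for every restitution
coefficient $0<\alpha<1$, every mean free path and every wavelength, the density
contrast of a generic perturbation behaves as $A\exp(\sqrt{4\pi G\rho_0}\,t)$.
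The amplitude $A$ is expressed exactly through an infinite product of the
response function of the gas without gravity. It is exponentially small at short
wavelengths, on a length scale that does not depend on the gravitational
constant. In the nonlinear equations, arbitrarily small plane waves in a periodic
box of any size are shown to follow a Zel'dovich pancake up to any prescribed
density. The Euler and Navier--Stokes descriptions are solved in closed form, and
the latter is found to give an algebraic damping which is absent from the
Boltzmann equation.
\end{abstract}

\section{Introduction}

A uniform self-gravitating gas of density $\rho_0$ and sound speed $v_s$ is
unstable to perturbations longer than the Jeans wavelength
$\lambda_J=2\pi v_s/\sqrt{4\pi G\rho_0}$ \cite{Jeans,BT}. Kinetic treatments
with a model collision term also lead to a threshold of this kind \cite{Trig}.

In a granular gas the collisions dissipate energy, and the temperature decays
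according to Haff's law \cite{Haff}. Even without gravity this homogeneous
cooling state is unstable to clustering, provided that the system exceeds a
critical size \cite{GZ,Mc,Brey}.

The two mechanisms were considered together by Tanogami \cite{Tan} and by Kremer
\cite{Kr}. Tanogami froze the time-dependent coefficient of the linearized
Navier--Stokes equations and obtained a critical wavenumber, together with a
crossover from clustering to Jeans instability. He left the nonlinear regime
open. Kremer used the Euler equations and a five-moment truncation of the
Boltzmann equation around a Maxwellian. He concluded that Jeans instability occurs
when both the wavelength and the mean free path $l_0$ exceed $\lambda_J$, and that
the collisional instability occurs when $\lambda_J$ and the wavelength exceed
$l_0$. His numerical solutions at short wavelengths display oscillations of
increasing amplitude and period.

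Since $\lambda_J$ shrinks as the gas cools, one may expect such criteria to be
temporary. Cooling self-gravitating fluids have been treated with time-dependent
backgrounds in \cite{GP}, and simulations of grains with short-range attraction
show clusters in systems of any size \cite{GTL}. However, the collision frequency
also tends to zero, so that neither hydrodynamics nor a moment closure can be
trusted to decide the long-time behavior.

In this work the problem is solved without a closure. We prove that every
wavelength grows at the full rate $\sqrt{4\pi G\rho_0}$, calculate the amplitude,
bound it at short wavelengths and follow the growth through the nonlinear regime.
To our knowledge these results are new. Several tools are borrowed: the Volterra
equation for the density \cite{Gil}, the Galilean eigenfunction of the linearized
collision operator \cite{DB}, the reduction of a kinetic equation to a difference
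equation by a Mellin transform (see e.g.\ \cite{EV}), Povzner estimates in
weighted $L^1$ spaces (see e.g.\ \cite{GMM}), Zel'dovich's map \cite{Zel}, and the
proof of nonlinear instability by an approximate solution \cite{Gre}.

Section 2 contains the kinetic description and Section 3 the hydrodynamic one.
The results are compared with the earlier criteria in Section 4, and the
conclusions are stated in Section 5.

\section{Kinetic description}
\subsection{Boltzmann equation}

We consider smooth spheres of mass $m$, diameter $\mathsf d$ and constant
restitution coefficient $0<\alpha<1$. With $\bV=\bv_1-\bv$ and the unit collision
vector $\bs$, the post-collisional velocities are
$\bv'=\bv+\frac{1+\alpha}2(\bV\cdot\bs)\bs$ and $\bv_1'=\bv+\bv_1-\bv'$. The sum
$v^2+v_1^2$ decreases by $\Delta=\frac{1-\alpha^2}2(\bV\cdot\bs)^2$. The
distribution function obeys
\begin{equation}\label{BP}
\partial_tf+\bv\cdot\nabla f-\nabla\phi\cdot\nabla_{\bv}f=Q(f,f),\qquad
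\nabla^2\phi=4\pi G(\rho-\rho_0),
\end{equation}
where $\rho=m\int f\,d\bv$ and the symmetric bilinear operator $Q$ is defined by
\begin{equation}\label{Q}
\int\psi\,Q(f,g)\,d\bv=\frac{\mathsf d^2}2\int(\psi'+\psi_1'-\psi-\psi_1)
f(\bv)g(\bv_1)(\bV\cdot\bs)_+\,d\bs\,d\bv_1d\bv .
\end{equation}
The subtraction of $\rho_0$ is the Jeans swindle of \cite{Tan,Kr}, in the form
which also defines a nonlinear problem \cite{Kie}.

Mischler and Mouhot \cite{MM} proved that for every $0<\alpha<1$ there is a
homogeneous self-similar solution
\begin{equation}\label{HCS}
f_0=\frac{\rho_0}{mv_0^3}F\Big(\frac{\bv}{v_0}\Big),\qquad
v_0=\sqrt{\frac{k_BT}m}=\frac\ell t,
\end{equation}
whose profile $F$ is isotropic, strictly positive and in the Schwartz class. We
fix such a profile, with $\int F\,d\bc=1$ and $\int c_ic_jF\,d\bc=\delta_{ij}$. The
origin of time has been chosen so that Haff's law reads $T\propto t^{-2}$. From
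(\ref{Q}) with $\psi=v^2$ we get the cooling length
\begin{equation}
\ell=\frac{6\,l_0}{1-\alpha^2}\,\frac{32}{\sqrt\pi\,\langle V^3\rangle},\qquad
l_0=\frac m{4\sqrt\pi\rho_0\mathsf d^2},
\end{equation}
where $\langle V^3\rangle=\int|\bc_1-\bc|^3F(\bc)F(\bc_1)\,d\bc\,d\bc_1$. The last
factor in $\ell$ would be unity for a Maxwellian.

From now on lengths are measured in units of $\ell$ and times in units of
$(4\pi G\rho_0)^{-1/2}$. We put $\bc=\bv/v_0$ and
$f=(\rho_0/mv_0^3)H(\bx,\bc,t)$, so that
\begin{equation}\label{H}
\begin{gathered}
t\partial_tH+\bc\cdot\nabla H+\nabla_{\bc}\cdot(\bc H)
-t^2\nabla\phi\cdot\nabla_{\bc}H=Q(H,H),\\
\nabla^2\phi=\int H\,d\bc-1 .
\end{gathered}
\end{equation}
In $Q$ the factor $\mathsf d^2$ is now replaced by $b=\rho_0\mathsf d^2\ell/m$,
and the profile satisfies $\nabla_{\bc}\cdot(\bc F)=Q(F,F)$. The only parameter
left in (\ref{H}) is $\alpha$. The ratio of the mean free path to the initial
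Jeans wavelength merely fixes the initial time,
\begin{equation}\label{t0}
t_0=2\pi\sqrt{5/3}\;\ell/\lambda_J .
\end{equation}

Two estimates of $Q$ will be needed. Let $W=1+c^2$ and
$|h|_p=\int W^{p/2}|h|\,d\bc$. Since $W'+W_1'\le W+W_1$, it follows from (\ref{Q})
that
\begin{equation}\label{bil}
|Q(f,g)|_p\le C\big(|f|_{p+1}|g|_0+|f|_0|g|_{p+1}\big),\qquad p\ge0.
\end{equation}
Next let $Z\ge0$ have positive mass and finite moments of all orders. We write
$2Q(Z,h)=\mathcal Kh-\nu h$, where $\nu=\pi b\int|\bV|Z(\bc_1)\,d\bc_1$ is the
collision frequency. For $n=p/2\ge1$ we have
\begin{align*}
W'^n+W_1'^n+W_1^n&\le(W+W_1-\Delta)^n+W_1^n\\
&\le W^n+CW^{n-1}W_1^n-W^{n-1}\Delta .
\end{align*}
We multiply this by $b(\bV\cdot\bs)_+Z(\bc_1)|h(\bc)|$ and integrate. The
identity $\int(\bV\cdot\bs)_+^3d\bs=\pi|\bV|^3/2$ and the bound
$|\bV|^3\ge|\bc|^3/4-|\bc_1|^3$ give
\begin{equation}\label{pov}
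|\mathcal Kh|_p-|\nu h|_p\le-2\kappa|h|_{p+1}+C|h|_p,\qquad p\ge2,
\end{equation}
with $\kappa>0$. The left-hand side bounds the contribution of $2Q(Z,h)$ to the
rate of change of $|h|_p$.

As $\nu\le CW^{1/2}$, we also have
$|\mathcal Kh|_p\le\gamma_0|\nu h|_p+C|h|_p$ with $\gamma_0<1$. Linear equations
made of transport terms and of $2Q(Z,h)$ can therefore be solved by integration
along the characteristics and iteration in $\mathcal K$. Indeed, for large
$\Lambda$ this iteration contracts the time integral of $|(\nu+\Lambda)h|_p$
taken with an exponentially decreasing weight.

\subsection{Jeans instability}

Let $H=F+h(\bc,t)e^{ikx}$, where $k=q\ell>0$ and $q$ is the wavenumber. The
density contrast is $\delta=\int h\,d\bc$. With
$\partial_c=\partial/\partial c_x$, the linearization of (\ref{H}) is
\begin{equation}\label{lin}
t\partial_th=Lh+\frac{t^2\delta}{ik}\partial_cF,\qquad
Lh=2Q(F,h)-\nabla_{\bc}\cdot(\bc h)-ikc_xh .
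\end{equation}
The initial value $h(t_0)=h_0$ is arbitrary, with $|h_0|_2<\infty$. By
(\ref{pov}),
\begin{equation}\label{sg}
|e^{\tau L}h|_p\le e^{M_p\tau}|h|_p,\qquad \tau\ge0,\quad p\ge2,
\end{equation}
where $M_p$ does not depend on $k$. We fix an integer $M\ge\max(3,M_2)$.
Duhamel's formula yields the closed equation
\begin{equation}\label{volt}
\delta(t)=\delta_0(t)+\int_{t_0}^tK\Big(\ln\frac t{t'}\Big)\,t'\delta(t')\,dt',
\qquad K(\tau)=\frac1{ik}\int e^{\tau L}\partial_cF\,d\bc .
\end{equation}
Here $\delta_0(t)=\int e^{\ln(t/t_0)L}h_0\,d\bc$ is the density contrast that
would develop without gravity. It satisfies $|\delta_0|\le(t/t_0)^M|h_0|_2$.

The kernel is constrained by Galilean invariance and by the conservation laws.
Let $F_*=-c_x\partial_cF$, whose moments with $1,c_x,c_x^2$ are $1,0,3$.
Differentiation of the equation for $F$ gives the first of the identities
\begin{equation}\label{id}
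\begin{gathered}
L\,\partial_cF=\partial_cF+ikF_*,\\
\int Lh\,d\bc=-ik\int c_xh\,d\bc,\qquad
\int c_xLh\,d\bc=\int(c_x-ikc_x^2)h\,d\bc .
\end{gathered}
\end{equation}
The other two express conservation of mass and momentum. Hence
$\Phi(\tau)=\int e^{\tau L}F_*\,d\bc$ satisfies
\begin{equation}\label{KPhi}
K'-K=\Phi,\qquad \Phi''-\Phi'=-k^2\int c_x^2e^{\tau L}F_*\,d\bc,
\end{equation}
with $K(0)=\Phi'(0)=0$ and $\Phi(0)=1$. In particular
$|\Phi'|\le Ck^2\tau e^{M\tau}$. The response function of the gas without gravity
is thus, for $\re s>M$,
\begin{equation}\label{R}
\chi(s)=\int_0^\infty Ke^{-s\tau}d\tau=\frac{R(s)}{s(s-1)},\qquad
R(s)=1+\int_0^\infty\Phi'e^{-s\tau}d\tau ,
\end{equation}
and $|R(s)-1|\le Ck^2/(\re s-M)^2$.

We solve (\ref{volt}) by iteration, $\delta=\sum_{n\ge0}\delta_n$. The Mellin
transforms $\hat\delta_n(s)=\int_{t_0}^\infty t^{-s-1}\delta_n\,dt$ obey
$\hat\delta_n(s)=\chi(s)\hat\delta_{n-1}(s-2)$, so that
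\begin{equation}\label{mel}
\hat\delta_n(s+2n)=\frac{\hat d_n(s)}{(s+1)(s+2)\cdots(s+2n)},\qquad
\hat d_n(s)=\hat\delta_0(s)\prod_{j=1}^nR(s+2j).
\end{equation}
The denominator corresponds to $2n$ integrations in time. Therefore
\begin{equation}\label{series}
\delta(t)=\delta_0(t)+\sum_{n\ge1}\int_{t_0}^t
\frac{(t-t')^{2n-1}}{(2n-1)!}\,d_n(t')\,dt',
\end{equation}
where $d_0=\delta_0$ and
\[
d_n(t)=d_{n-1}(t)+\int_0^{\ln(t/t_0)}\Phi'(\tau)e^{-2n\tau}
d_{n-1}(te^{-\tau})\,d\tau .
\]
In the norm $\sup t^{-M}|d(t)|$ the last integral is an operator of norm at most
$Ck^2/n^2$. Consequently $d_n$ converges to a function $d_\infty$, and
$|d_n-d_\infty|\le Ct^M/n$. In the rest of this subsection the constants may
depend on $k$, $t_0$ and $h_0$.

If $d_n$ is replaced by $d_\infty$, the sum in (\ref{series}) becomes
$\int_{t_0}^t\sinh(t-t')d_\infty(t')\,dt'$. The error is bounded by
\[
C\int_{t_0}^t\frac{\cosh(t-t')-1}{t-t'}\,t'^M\,dt'\le C\,\frac{e^t}t .
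\]
We conclude that
\begin{equation}\label{main}
\delta(t)=Ae^t+O(e^t/t),
\end{equation}
with $A=\frac12\int_{t_0}^\infty e^{-t}d_\infty\,dt$. Inserting the Mellin
representation of $e^{-t}$, we obtain
\begin{equation}\label{A}
A=\frac1{4\pi i}\int_{\re s=M+1}\Gamma(s+1)\,\hat\delta_0(s)
\prod_{j=1}^\infty R(s+2j)\,ds,
\end{equation}
where $\hat\delta_0(s)=t_0^{-s}\int(s-L)^{-1}h_0\,d\bc$.

The amplitude is a bounded linear functional of $h_0$. Let us show that it is not
the zero functional, whatever the values of $k$ and $t_0$. For the velocity
perturbation $h_0=\partial_cF/ik$ we have $\hat\delta_0=t_0^{-s}\chi(s)$. Because
the Gamma function decays exponentially along the contour, (\ref{A}) is then an
analytic function of $t_0>0$. It does not vanish identically, since it is the
inverse Mellin transform of a function which is nonzero for large real $s$. Now
suppose that $A$ vanished for all data given at some time $t_0$. It would also
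vanish for all data given at any earlier time, since those solutions pass through
$t_0$. The analytic function above would vanish on an interval, which is a
contradiction.

We also need the velocity dependence of the solution. Let $h_0$ be a Schwartz
function and write
\begin{equation}\label{dec}
h=\frac{t\dot\delta}{ik}\partial_cF+\delta F_*+r .
\end{equation}
From (\ref{lin}) and (\ref{id}) it follows that $\int r\,d\bc=\int c_xr\,d\bc=0$
and
\begin{align}
t^2(\ddot\delta-\delta)&=-k^2\Big(3\delta+\int c_x^2r\,d\bc\Big),\label{dd}\\
t\partial_tr&=L(r+\delta F_*)-\frac{t^2(\ddot\delta-\delta)}{ik}\partial_cF .
\label{r}
\end{align}
After substitution of (\ref{dd}), equation (\ref{r}) contains a bounded
perturbation of $L$ and a source equal to $\delta$ times a Schwartz function. By
(\ref{sg}), $|r|_p\le Ct^C+C\int_{t_0}^t(t/t')^Ce^{t'}dt'/t'\le Ce^t/t$. The
relation $\partial_cLr=(L-1)\partial_cr-ikr+2Q(\partial_cF,r)$ and induction extend
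this to
\begin{equation}\label{rb}
|\partial_c^jr|_p\le C_{jp}\,e^t/t\qquad\text{for all }j,p .
\end{equation}
Thus $\ddot\delta-\delta=-3k^2Ae^t/t^2+O(e^t/t^3)$. Integration gives
$\dot\delta=O(e^t)$ and
\begin{equation}\label{corr}
\delta=Ae^t\Big(1+\frac{3k^2}{2t}\Big)+O(e^t/t^2).
\end{equation}

In summary: \emph{for all $0<\alpha<1$, $k>0$ and $t_0>0$ the density contrast
obeys (\ref{main}), with the amplitude (\ref{A}). The amplitude is nonzero for all
initial perturbations outside a closed subspace of codimension one.}

\subsection{Short wavelengths}

Although there is no threshold, short waves acquire a small amplitude. In this
subsection all constants depend only on $\alpha$ and its profile $F$.

Let $L_0=L-2Q(F,\cdot)$ describe free streaming. We put $z=e^\tau-1$ and
$\widetilde F(y)=\int e^{-iyc_x}F\,d\bc$. The collisionless analogues of $K$ and
$\Phi$ are
\[
K_0=z\widetilde F(kz),\qquad \Phi_0=\int e^{-ikzc_x}F_*\,d\bc=e^{-\tau}K_0' .
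\]
Since $|e^{\tau L_0}F_*|_3\le e^{3\tau}|F_*|_3$, Duhamel's formula with
(\ref{bil}) and (\ref{sg}) gives $|\Phi-\Phi_0|\le C\tau e^{M\tau}$. From
(\ref{KPhi}) we have $|K|\le C\tau e^{M\tau}$ and
$K'-K_0'=K+(\Phi-\Phi_0)-z\Phi_0$. This proves the first of the bounds
\begin{equation}
|K-K_0|\le C\tau^2e^{M\tau},\qquad |K-z|\le Ck^2\tau^3e^{M\tau}.
\end{equation}
The second follows from (\ref{KPhi}) and $|\Phi-1|\le Ck^2\tau^2e^{M\tau}$. For
real $s\ge M+2$, the function
$\bar R(s)=s(s-1)\int_0^\infty|K|e^{-s\tau}d\tau$ therefore satisfies
\begin{equation}\label{Rb}
\bar R\le\int_0^\infty|\widetilde F(kz)|\frac{s(s-1)z}{(1+z)^{s+1}}\,dz+\frac Cs,
\qquad \bar R\le1+\frac{Ck^2}{s^2}.
\end{equation}

The weight in this integral has unit mass, of which the region $z\ge1/s$ carries
$2(1+1/s)^{-s}\ge2/e$. Since $F$ is a probability density,
\[
\theta=\frac2e\Big(1-\sup_{y\ge1}|\widetilde F(y)|\Big)>0 .
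\]
Hence $\bar R\le1+C/s$ for all $s$, and $\bar R\le1-\theta+C/s$ for $s\le k$. We
use these bounds for $s\le k^2$ and the second bound in (\ref{Rb}) for $s>k^2$.
With $n_k=\min(n,k/2)$ they give
\[
\sum_{j=1}^n\ln\bar R(M+2j)\le-\theta n_k+C\ln\big(2+\min(n,k^2)\big)
\le C'-\frac{\theta n_k}2 .
\]
On the other hand, iteration of (\ref{volt}) with absolute values yields
\[
|\delta_n(t)|\le|h_0|_2\,t_0^{-M}\frac{M!\,t^{M+2n}}{(M+2n)!}
\prod_{j=1}^n\bar R(M+2j).
\]
We sum over $n$ and note that the terms with $n<k/2$ do not contribute to the
limit of $e^{-t}\delta$. The result is
\begin{equation}\label{cut}
|\delta(t)|\le C\,t_0^{-M}|h_0|_2\,e^t,\qquad
|A|\le C\,t_0^{-M}|h_0|_2\,e^{-\theta q\ell/4}.
\end{equation}

Thus \emph{the amplitude has an exponential cutoff, whose scale $\ell/\theta$
does not depend on $G$}. Consider, in particular, a three-dimensional periodic
perturbation whose Fourier components have summable norms $|h_0|_2$. By
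(\ref{cut}) and dominated convergence, its linear density contrast multiplied by
$e^{-t}$ converges uniformly to a real analytic function of position.

\subsection{Nonlinear evolution}

We return to (\ref{H}), for solutions which depend on $x$ with period $2\pi/k$.
The initial condition is
\begin{equation}\label{ic}
H(x,\bc,t_0)=F+\epsilon\re(h_0e^{ikx}),
\end{equation}
where $h_0$ is smooth, compactly supported and has $A\ne0$. Such functions exist
for every $k$ and $t_0$, since $A$ is a nonzero bounded functional. For small
$\epsilon$ the datum (\ref{ic}) is positive.

Fix any $0<a_*<1$, let $a(t)=\epsilon|A|e^t$ and define $t_*$ by $a(t_*)=a_*$.
Below $t_0\le t\le t_*$, and the constants may depend on $\alpha,k,t_0,h_0,a_*$ but
not on $\epsilon$. Note that
\begin{equation}\label{small}
\int_{t_0}^{t_*}a\,dt\le1,\qquad
\sup_{t_0\le t\le t_*}\frac at\to0\quad\text{as }\epsilon\to0 .
\end{equation}

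With the exact linear contrast $\delta(t)$ we form the Zel'dovich map
\begin{equation}\label{map}
x=y+\xi,\qquad \xi=\epsilon\re\frac{i\delta e^{iky}}k,\qquad
J=\frac{\partial x}{\partial y}=1-\epsilon\re(\delta e^{iky}).
\end{equation}
By (\ref{main}), $J\ge(1-a_*)/2$ for small $\epsilon$. We may thus regard $\xi$,
$J$, $u=\dot\xi$ and $\beta=\xi-\ddot\xi$ as functions of $(x,t)$, the dots
denoting derivatives at fixed $y$. Together with their $x$-derivatives, $u$ and
$J-1$ are $O(a)$, while $\beta=O(a/t^2)$ by (\ref{dd}). Moreover
$\partial_x\xi=1-1/J$ and $\int\xi\,dx=0$, so that $\xi$ is the gravitational field
of the density $1/J$.

We write $-\partial_x\phi=\xi+\mathcal E$ and pass to the peculiar velocity
$\bw=\bc-tu\,\mathbf e_x$. With $\partial_w=\partial/\partial w_x$, equation
(\ref{H}) becomes
\begin{equation}
\begin{gathered}
\mathcal TH+t\mathcal E\,\partial_wH=t^{-1}Q(H,H),\\
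\mathcal TH=\partial_tH+\Big(u+\frac{w_x}t\Big)\partial_xH
+(t\beta-u_xw_x)\partial_wH+\frac1t\nabla_{\bw}\cdot(\bw H),
\end{gathered}
\end{equation}
where $u_x=\partial_xu$. The operator $\mathcal T$ is in divergence form in
$(x,\bw)$.

As an approximate solution we take $Z=Z_0+Z_1$, with
\begin{equation}
Z_0=F(Jw_x,\bw_\perp),\qquad Z_1=\epsilon\re\big(r(\bw,t)e^{ikx}\big).
\end{equation}
Its density is $1/J$ and $\int w_xZ\,d\bw=0$. By (\ref{rb}), $Z_1=O(a/t)$. Here the
$O$ symbols hold for all velocity moments and all derivatives in $x$ and $w_x$.
Since $(\partial_t+u\partial_x-u_xw_x\partial_w)Z_0=0$, the residual
$\mathcal S=\mathcal TZ-t^{-1}Q(Z,Z)$ is
\begin{align*}
\mathcal S={}&\partial_tZ_1+t\beta\,\partial_wZ
+\frac1t\big[w_x\partial_xZ+\nabla_{\bw}\cdot(\bw Z)-Q(Z,Z)\big]\\
&+(u\partial_x-u_xw_x\partial_w)Z_1 .
\end{align*}
We insert $Z_0=F+\epsilon\re(\delta e^{ikx})F_*+O(a^2)$. The terms of order zero
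cancel by the equation for $F$, and those linear in $\epsilon$ cancel by
(\ref{r}). Each remaining term carries a factor $1/t$, so that
$\mathcal S=O(a^2/t)$. Furthermore $\int\mathcal S\,d\bw=0$, because $1/J$ obeys the
continuity equation with velocity $u$.

The error $g=H-Z$ satisfies
\begin{equation}\label{g}
\begin{gathered}
\mathcal Tg+t\mathcal E\,\partial_w(Z+g)=t^{-1}Q(2Z+g,g)-\mathcal S,\\
\partial_x\mathcal E=-\varrho,\qquad \varrho=\int g\,d\bw .
\end{gathered}
\end{equation}
Both $\varrho$ and $\mathcal E$ have zero mean, and $g(t_0)=O(\epsilon^2)$ by
(\ref{dec}). We must show that $g$ cannot grow faster than its source, which is
proportional to $e^{2t}/t$. With $p_{ij}=6-2i-j$ and
$\bar g=\int g\,d\bw_\perp$, let
\begin{gather*}
N=\sum_{i+j\le2}\Big(\frac\kappa4\Big)^j\int|\partial_x^i\partial_w^jg|_{p_{ij}}dx,
\qquad X=t\int|\partial_x\varrho|\,dx,\\
B=\iint|w_x|\,|\partial_x^2\bar g|\,dw_x\,dx,
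\end{gather*}
and let $N_+$ denote $N$ with every $p_{ij}$ increased by one. Here $\kappa$ is a
common constant in (\ref{pov}) for $Z_0$ and $2\le p\le6$. It exists because $J$
stays in a compact subset of $(0,\infty)$.

We apply $D=\partial_x^i\partial_w^j$ to (\ref{g}), multiply by
$(\kappa/4)^j(1+w^2)^{p/2}\operatorname{sgn}Dg$ with $p=p_{ij}$, integrate and sum.
In one space dimension a supremum is bounded by the integrals of the function and
of its derivative. The contributions to $\dot N$ are then as follows.
\begin{itemize}
\item By (\ref{pov}), $2Q(Z_0,Dg)/t$ gives $(-2\kappa N_++CN)/t$. If a derivative
falls on $Z_0$, the remaining derivative of $g$ has weight at least $p+1$ in $N$,
and (\ref{bil}) gives $CN/t$.
\item The action of $\mathcal T$ on the weight and the commutators
\begin{align*}
[\partial_x,\mathcal T]&=u_x\partial_x+(t\beta_x-u_{xx}w_x)\partial_w,\\
[\partial_w,\mathcal T]&=t^{-1}\partial_x+(t^{-1}-u_x)\partial_w
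\end{align*}
give $C(a+1/t)N+\kappa N_+/2t$. The factor $w_x$ is harmless because
$p_{i-1,j+1}=p+1$. The term $t^{-1}\partial_x$ is the one bounded by $N_+$, through
$p_{i+1,j-1}+1=p$ and the factor $(\kappa/4)^j$.
\item The functions $t\mathcal E$ and $t\partial_x\mathcal E$ are bounded by $CX$.
The function $t\partial_x^2\mathcal E$ has $L^1$ norm $X$, and
$\sup_x|\partial_wg|_2\le CN$. Hence the force terms give $C_1X+CXN$, with a fixed
constant $C_1$.
\item By (\ref{bil}), $Q(g,g)$ produces products $|D'g|_{p+1}|D''g|_0$ with
$D'D''=D$. If $D''$ has order at most one, we take the supremum of the second
factor. Otherwise $D'=1$ and $p\le4$, and we use $\sup_x|g|_5\le CN_+$. Together
with $Q(Z_1,g)$ this gives $C(N+a/t)N_+/t$.
\end{itemize}
As long as $N$ and $a/t$ are small, we obtain
\begin{equation}\label{N}
\dot N+\frac\kappa tN_+\le C_1X+C\Big(a+\frac1t+X\Big)N+\frac{Ca^2}t .
\end{equation}

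The rate of growth is fixed by $X$ and $B$. Integration of (\ref{g}) over $\bw$
gives $\partial_t\varrho+\partial_x(u\varrho)+t^{-1}\partial_x\int w_xg\,d\bw=0$.
After one differentiation in $x$ this implies
\begin{equation}\label{X}
\dot X\le B+C(a+1/t)X .
\end{equation}
For $B$ we apply $\partial_x^2$ to (\ref{g}), integrate over $\bw_\perp$ and use
the multiplier $|w_x|\operatorname{sgn}\partial_x^2\bar g$. The transport terms are
treated as above. The collision terms are at most $CN/t$, by (\ref{bil}) with
$p=1$. The source $t\mathcal E\partial_wZ$ contributes at most
$X\int|w_x\partial_w\bar F|\,dw_x+CaX$. By isotropy the marginal
$\bar F(w_x)=2\pi\int_{|w_x|}^\infty F(c)\,c\,dc$ decreases with $|w_x|$, so that
the coefficient of $X$ in the first term is exactly one. Therefore
\begin{equation}\label{B}
\dot B\le X+C\Big(a+\frac1t+X\Big)(N+X)+\frac{Ca^2}t .
\end{equation}

For $Y=X+B+N/2C_1$, the inequalities (\ref{N})--(\ref{B}) add up to
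\begin{equation}\label{Y}
\dot Y+\frac{\kappa N_+}{2C_1t}\le
\Big[\frac32+C\Big(a+\frac1t+Y\Big)\Big]Y+\frac{Ca^2}t .
\end{equation}
While $Y$ is below a small fixed constant we have $CY\le1/4$. Gronwall's inequality
and (\ref{small}) then give
\begin{equation}\label{Yb}
Y\le C\epsilon^2t^Ce^{7t/4}
+C\int_{t_0}^te^{7(t-t')/4}\Big(\frac t{t'}\Big)^C\frac{a(t')^2}{t'}\,dt'
\le\frac{Ca^2}t ,
\end{equation}
because $7/4<2$. The right-hand side tends to zero uniformly as $\epsilon\to0$, so
the smallness assumption is maintained up to $t_*$. Integration of (\ref{Y}) shows
that $\int_{t_0}^{t_*}N_+\,dt/t$ tends to zero as well.

The same estimates construct the solution. Start from $g^{(0)}=0$ and define
$g^{(n+1)}$ by the linear equation obtained from (\ref{g}) when its quadratic
terms are replaced by $t\mathcal E^{(n)}\partial_wg^{(n+1)}$ and
$Q(g^{(n)},g^{(n+1)})$. In (\ref{Y}) the term $CY^2$ becomes
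$C(Y^{(n)}+N_+^{(n)}/t)Y^{(n+1)}$. By induction, (\ref{Yb}) and the smallness of
$\int N_+dt/t$ hold for every iterate. For the norms
$e_p^{(n)}=\int|g^{(n+1)}-g^{(n)}|_p\,dx$, the bounds (\ref{bil}) and (\ref{pov})
give
\[
\dot e_2^{(n)}+\frac\kappa te_3^{(n)}\le
C\Big(t_*+\frac{N_+^{(n)}}t\Big)\big(e_2^{(n)}+e_2^{(n-1)}\big)
+\frac{CN^{(n)}}t\,e_3^{(n-1)} .
\]
For large $\Lambda$ this is a contraction in the norm
$\sup e^{-\Lambda t}e_2+\int e^{-\Lambda t}(\Lambda e_2+e_3/t)\,dt$. The limit
solves (\ref{g}) and inherits the bounds, its second derivatives being understood
as measures. The same inequality gives uniqueness in this class.

The solution is nonnegative. Indeed, let $H=H_+-H_-$, and let $Q^+$ be the gain
part of $Q$. Then $Q^+(H,H)\ge-2Q^+(H_+,H_-)$ and $|H_+-Z_0|\le|Z_1+g|$. Hence
(\ref{bil}) and (\ref{pov}) bound the time derivative of $\int|H_-|_2dx$ by
$C(1+N_+/t)\int|H_-|_2dx$, and this integral vanishes initially.

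In summary: \emph{for all $0<\alpha<1$, $k>0$, $t_0>0$ and $0<a_*<1$, and for all
sufficiently small $\epsilon$, the initial condition (\ref{ic}) generates a
nonnegative solution of the Boltzmann--Poisson system on $[t_0,t_*]$, and}
\begin{equation}\label{NL}
\sup_x\Big|\frac\rho{\rho_0}-\frac1J\Big|\le\frac{Ca^2}{t^2},\qquad
\sup_x\big|H-F(Jw_x,\bw_\perp)\big|_2\le\frac{Ca}t .
\end{equation}
At the time $t_*=\ln(a_*/\epsilon|A|)$ this reads
\begin{equation}
\frac\rho{\rho_0}=\frac1{1-a_*\cos(ky+\arg A)}+O\Big(\frac1{|\ln\epsilon|}\Big).
\end{equation}
Since $a_*$ may be as close to one as we wish, arbitrarily small perturbations
reach arbitrarily large densities, in a periodic box of any size. By (\ref{NL}), the
temperature along the wave is asymptotically $(\rho/\rho_0)^2$ times the Haff
temperature, while the transverse temperature keeps the Haff value.

\section{Hydrodynamic description}

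In a granular gas the transport coefficients are proportional to $\sqrt T$
\cite{Brey}, and hence to $1/t$. Let $\eta_*/t$ be the longitudinal kinematic
viscosity. Let $\gamma_1,\gamma_2\ge0$ be the reduced coefficients of the
temperature and density gradients in the heat flux. The cooling rate is
proportional to $\rho\sqrt T$ and equals $2/t$ in the background. After elimination
of the velocity and of the potential, the linearized equations for $\delta$ and
for the relative temperature perturbation $\Theta$ are
\begin{equation}\label{NS}
\begin{gathered}
t^2\ddot\delta+\eta_*k^2t\dot\delta+k^2(\delta+\Theta)=t^2\delta,\\
t\dot\Theta+\gamma\Theta=\tfrac23t\dot\delta-(2+\gamma_2k^2)\delta,
\end{gathered}
\end{equation}
where $\gamma=1+\gamma_1k^2$. The Eulerian gas of \cite{Kr} corresponds to
$\eta_*=\gamma_1=\gamma_2=0$.

For a series in the powers $t^{s+2n}$, the ratio of the coefficients $n$ and $n-1$
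of $\delta$ is $\chi_H(s+2n)$, where $\chi_H(s)=(s+\gamma)/\mathcal P(s)$ and
\begin{equation}
\mathcal P(s)=s(s-1+\eta_*k^2)(s+\gamma)
+k^2\big(\tfrac53s+\gamma-2-\gamma_2k^2\big).
\end{equation}
The roots $s_1,s_2,s_3$ of $\mathcal P$ are the known exponents of the gas without
gravity \cite{Mc,Brey}. Let $s_1$ be the largest real root. It exceeds $-\gamma$,
since $\mathcal P(-\gamma)<0$. As in other gravitational problems with power-law
backgrounds \cite{HMM}, the series is hypergeometric:
\begin{equation}\label{F12}
\delta=t^{s_1}\,{}_1F_2\Big(\mu_1;\mu_2,\mu_3;\frac{t^2}4\Big),\quad
\mu_1=1+\frac{s_1+\gamma}2,\quad \mu_{2,3}=1+\frac{s_1-s_{2,3}}2 .
\end{equation}
For $z\to+\infty$ one has \cite{DLMF}
\[
{}_1F_2(\mu_1;\mu_2,\mu_3;z)\sim
\frac{\Gamma(\mu_2)\Gamma(\mu_3)}{2\sqrt\pi\,\Gamma(\mu_1)}\,
z^{(\mu_1-\mu_2-\mu_3+1/2)/2}e^{2\sqrt z}.
\]
With $s_1+s_2+s_3=1-\eta_*k^2-\gamma$ this gives
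\begin{equation}\label{AH}
\delta\sim A_H\,t^{-\eta_*k^2/2}e^t,\qquad
A_H=\frac{2^{s_1-1+\eta_*k^2/2}\,\Gamma(\mu_2)\Gamma(\mu_3)}
{\sqrt\pi\,\Gamma(\mu_1)}>0 .
\end{equation}

For the Eulerian gas $\mathcal P=s^3-s+k^2(5s/3-1)$ and $3/5<s_1<1$. The single
solution (\ref{F12}) starts as the clustering mode $t^{s_1}$ and ends as the Jeans
mode $e^t$. For $k\to\infty$ we have $s_1=3/5+O(k^{-2})$ and
$s_{2,3}=-3/10\pm i\sqrt{5/3}\,k+O(1/k)$, so that Stirling's formula yields
\begin{equation}
A_H\sim\text{const}\cdot k^{19/10}\exp\Big(-\frac\pi2\sqrt{\frac53}\,k\Big).
\end{equation}
This is a cutoff of the same exponential form as the kinetic bound (\ref{cut}).

Neither hydrodynamic theory reproduces (\ref{corr}). For the Eulerian gas
(\ref{NS}) gives $\Theta=2\delta/3+O(e^t/t)$, and the correction factor is
$1+5k^2/6t$ instead of $1+3k^2/2t$. The Boltzmann equation thus selects the
adiabatic index $3$ of a one-dimensional collisionless compression, and not $5/3$.
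For the Navier--Stokes gas the factor $t^{-\eta_*k^2/2}$ makes
$e^{-t}\delta\to0$, whereas the kinetic limit is generically nonzero. The reason is
that the collision frequency decays as $1/t$ while the growth rate remains
constant.

\section{Final remarks}

By (\ref{t0}), the regimes $\lambda_J\gg l_0$ and $\lambda_J\ll l_0$ of \cite{Kr}
correspond, at fixed $\alpha$, to $t_0\ll1$ and $t_0\gg1$. The crossover parameter
of \cite{Tan} is $t_0^2$. These regimes are therefore the early and late stages of
one evolution. A wave with $\lambda<\lambda_J$ meets the instantaneous Jeans
wavelength at $t=t_0\lambda_J/\lambda$. This lies outside the interval
$t-t_0\ll t_0$ in which the temperature can be frozen and the earlier criteria
apply.

What survives of a threshold is a delay. The pancake approaches its caustic at
$t_c=\ln(1/\epsilon|A|)$. For fixed $t_0$ and bounded $|h_0|_2$, the estimate
(\ref{cut}) gives $t_c\ge\ln(1/\epsilon)+\theta q\ell/4-\text{const}$.

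The results have the following limits. They refer to a dilute gas with constant
restitution coefficient and mean-field gravity on a static background. The
constants are not uniform as $\alpha\to1$, where $\ell$ diverges. Formula
(\ref{A}) is exact, but it contains the response function $\chi$, for which we have
no closed form. The kinetic cutoff (\ref{cut}) is an upper bound, and we do not
claim that its constant is optimal. The nonlinear result concerns plane waves and
stops before the caustic.

\section{Conclusions}

The Boltzmann--Poisson system of inelastic hard spheres was analyzed around its
exact cooling state, without truncation of the distribution function. For every
$0<\alpha<1$, perturbations of any wavelength grow generically at the rate
$\sqrt{4\pi G\rho_0}$, whatever the ratio of the mean free path to the Jeans
wavelength. Their amplitude is given by (\ref{A}) and is exponentially small below
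the cooling length. The instability persists in the nonlinear equations, where
small plane waves follow a Zel'dovich pancake up to any prescribed density, with
the error (\ref{NL}).

The hydrodynamic equations were solved by hypergeometric functions, which connect
the clustering mode to the Jeans mode. They give the correct exponential rate. The
Euler equations miss the first correction to it, and the Navier--Stokes equations
add an algebraic damping that the kinetic equation does not have.

\end{document}
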